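# A short proof that the ordinary and measurable chromatic numbers of three-space agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koshelev, Kupavskii and Voronov proved that every proper $k$-coloring of the unit-distance graph of $\mathbb R^3$ can be replaced by a Lebesgue measurable one. Their proof rests on OpenAI's rigidity theorem for laws on characters of the algebraic plane. We give a short, self-contained proof that uses neither that theorem nor any Fourier analysis. It works unchanged in every dimension $d\ge3$ and for every set of forbidden distances.

## 1. Introduction

Let $D\subseteq(0,\infty)$. A coloring $c:\mathbb R^d\to\{1,\dots,k\}$ is *$D$-proper* if $c(x)\ne c(y)$ whenever $|x-y|\in D$. For $D=\{1\}$, the least possible $k$ is the chromatic number $\chi(\mathbb R^d)$. Requiring the color classes to be Lebesgue measurable gives the measurable chromatic number $\chi_m(\mathbb R^d)$. We work in ZFC.

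**Theorem 1.** *Let $d\ge3$, let $k$ be a positive integer, and let $D\subseteq(0,\infty)$. If $\mathbb R^d$ has a $D$-proper $k$-coloring, then it has a Lebesgue measurable $D$-proper $k$-coloring. In particular, $\chi(\mathbb R^3)=\chi_m(\mathbb R^3)$.*

### Previous results

The comparison of $\chi$ and $\chi_m$ goes back to Székely [13]. The following results appeared in 2026.

- OpenAI [11] showed that a proper $k$-coloring of the plane yields a measurable $k$-coloring in which almost no unit pair is monochromatic. The core is a rigidity theorem [11, Theorem 2.3]: a rotation-invariant probability measure on the characters of the discrete algebraic plane is Haar measure if it gives no mass to the continuous characters. Its proof uses transfinite induction along a Furstenberg–Zimmer tower and an argument in number fields.
- Davies [3, Theorem 1.1] proved Theorem 1 for $d\ge4$ and finite sets $D$ whose elements have rational squares. He uses completely positive certificates and estimates for lattice points on spheres.
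- Koshelev, Kupavskii and Voronov [7, Theorem 1.1] proved the case $d=3$, $D=\{1\}$. They apply the rigidity theorem to the horizontal directions and treat the vertical direction by a second averaging argument.

The related higher-dimensional transfer results of Hoff, Hu and Liu [6] also rely on the rigidity theorem.

De Oliveira Filho and Vallentin [10] proved $\chi_m(\mathbb R^3)\ge7$, and Coulson [2] and Radoičić and Tóth [12] proved $\chi(\mathbb R^3)\le15$. As noted in [7], the theorem therefore gives
$$7\le\chi(\mathbb R^3)=\chi_m(\mathbb R^3)\le15,$$
which improves Nechushtan's lower bound of $6$ [9].

### What is new

We show that the rigidity theorem is unnecessary in dimension three and above. Proposition 4 replaces that theorem together with both the horizontal and the vertical arguments of [7].

The idea is to place $n$ points on a small circle of the unit sphere:
$$x_j=\sqrt{1-t^2}\,e+t\,v_j,\qquad |e|=|v_j|=1,\quad v_j\perp e.$$
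After one application of Cauchy–Schwarz, only the differences $x_j-x_l=t(v_j-v_l)$ matter, and these are *linear* in $t$. A question about the sphere thus becomes an easy question about a one-parameter group.

The proof needs no characters, spectral theorem, algebraic numbers or rotation-invariant random colorings. It assumes only textbook measure theory and functional analysis. To my knowledge, the statement for arbitrary $D$ is also new. The argument does not cover the plane.

### Borrowed ideas

The outline is that of [11], also followed in [7]: take an invariant random coloring, project onto the continuous vectors, and sample. Lemmas 2 and 3 have spectral counterparts among the preliminary lemmas of [11, Section 2]. Lemma 3 is a simple form of the decomposition of de Leeuw and Glicksberg [8], and we prove it by the least-norm argument of Alaoglu and Birkhoff [1]. The use of Cauchy–Schwarz is van der Corput's trick. The last step uses density points, as in Falconer [4], through the standard construction of a translation-invariant lifting [5, Chapter 34]. It replaces the completion arguments of [3] and [7]. No result of these papers is assumed in the proof.

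## 2. Continuous vectors

In this section $d\ge1$. A *representation* of $\mathbb R^d$ on a real Hilbert space $H$ is a family of linear isometries $T_x:H\to H$ with $T_0=\mathrm{Id}$ and $T_{x+y}=T_xT_y$. No continuity or measurability in $x$ is assumed. Note that $T_x^*=T_{-x}$.

Call $a\in H$ *continuous* if $\|T_xa-a\|\to0$ as $x\to0$. The map $x\mapsto T_xa$ is then uniformly continuous. The continuous vectors form a linear subspace, which is closed because
$$\|T_xa-a\|\le2\|a-a'\|+\|T_xa'-a'\|.$$
Let $P$ be the orthogonal projection onto this subspace. For $w\in\mathbb R^d$, let $P_w$ be the corresponding projection for the representation $t\mapsto T_{tw}$ of $\mathbb R$.

Suppose that a bounded operator $A$ commutes with every $T_x$. Then so does $A^*$. Since $\|T_xAa-Aa\|\le\|A\|\,\|T_xa-a\|$, both $A$ and $A^*$ preserve the ranges of $P$ and $P_w$. Hence $A$ commutes with $P$ and $P_w$. Taking first $A=T_y$ and then $A=P_v$, we see that *all the operators $T_x$, $P$ and $P_w$ commute with one another*.

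If $w_1,\dots,w_d$ is a basis of $\mathbb R^d$, then
$$P_{w_1}\cdots P_{w_d}=P.\tag{1}$$
Indeed, the product projects onto the intersection of the ranges of the $P_{w_s}$. This intersection is the range of $P$, because $\|T_{\sum t_sw_s}a-a\|\le\sum_s\|T_{t_sw_s}a-a\|$.

The first lemma says that a vector with no continuous part has only a small continuous part in most directions.

**Lemma 2.** *Suppose that any $d$ terms of the sequence $w_1,w_2,\ldots\in\mathbb R^d$ are linearly independent. If $Pb=0$, then $\|P_{w_s}b\|\to0$ as $s\to\infty$.*

*Proof.* Fix $N$. The vector $b$ is the sum of the mutually orthogonal vectors
$$b_I=\prod_{s\in I}P_{w_s}\prod_{s\le N,\ s\notin I}(\mathrm{Id}-P_{w_s})\,b,\qquad I\subseteq\{1,\dots,N\}.$$
By (1), $b_I=0$ whenever $|I|\ge d$. Hence, for every $N$,
$$\sum_{s=1}^N\|P_{w_s}b\|^2=\sum_I|I|\,\|b_I\|^2\le(d-1)\|b\|^2.\qquad\square$$

The second lemma says that only the continuous part can keep a correlation large at all small times.

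**Lemma 3.** *Let $V$ be a representation of $\mathbb R$, and let $Q$ be the projection onto its continuous vectors. For every vector $b$ and every $\delta>0$,*
$$\inf_{|t|<\delta}\langle b,V_tb\rangle\le\|Qb\|^2.$$

*Proof.* Let $K_\varepsilon$ be the closed convex hull of $\{V_tb:|t|<\varepsilon\}$. The set $K=\bigcap_{\varepsilon>0}K_\varepsilon$ is closed and convex and contains $b$. It therefore has a unique element $z$ of least norm.

We claim that $z$ is continuous. Let $t_m\to0$. For each $\varepsilon>0$ and all large $m$,
$$V_{t_m}z\in V_{t_m}K_{\varepsilon/2}\subseteq K_\varepsilon.$$
Closed convex sets are weakly closed, so every weak subsequential limit of $V_{t_m}z$ lies in $K$. Such a limit has norm at most $\|z\|$, so it equals $z$. By weak compactness, $V_{t_m}z\to z$ weakly. Therefore
$$\|V_{t_m}z-z\|^2=2\langle z,\,z-V_{t_m}z\rangle\to0,$$
which proves the claim.

Since $\|QV_tb\|=\|Qb\|$ for every $t$, convexity gives $\|Qz\|\le\|Qb\|$. As $z\in K_\delta$ and $z=Qz$,
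$$\inf_{|t|<\delta}\langle b,V_tb\rangle\le\langle b,z\rangle=\langle Qb,Qz\rangle\le\|Qb\|^2.\qquad\square$$

## 3. Correlations that vanish on a sphere

**Proposition 4.** *Let $T$ be a representation of $\mathbb R^d$ on $H$, where $d\ge3$. Let $f\in H$ and $\rho>0$. If $\langle f,T_xf\rangle=0$ whenever $|x|=\rho$, then $\langle Pf,T_xPf\rangle=0$ whenever $|x|=\rho$.*

*Proof.* After rescaling, we may assume that $\rho=1$ and $\|f\|\le1$. Put
$$a=Pf,\qquad b=f-a,\qquad \varphi(x)=\langle b,T_xb\rangle.$$
Then $Pb=0$ and $\|b\|\le1$. Since $P$ commutes with $T_x$,
$$\langle f,T_xf\rangle=\langle a,T_xa\rangle+\varphi(x).$$
On the unit sphere, $\varphi$ therefore agrees with the continuous function $-\langle a,T_xa\rangle$.

Suppose that the conclusion fails. Then there are $\eta>0$ and a nonempty relatively open subset $U$ of the sphere on which $\varphi$ has constant sign and $|\varphi|\ge\eta$. Fix an integer $n\ge2$ with $n\eta^2\ge2$. Choose $e\in U$ and distinct unit vectors $v_1,\dots,v_n$ orthogonal to $e$. This is the only place where $d\ge3$ is used.

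*Choosing the directions.* We first rotate this configuration, keeping $e$ in $U$, so that
$$\sum_{j\ne l}\|P_{v_j-v_l}b\|^2<1.\tag{2}$$
To do so, choose rotations $g_1,g_2,\dots$ independently and uniformly from the nonempty open set $\{g\in SO(d):ge\in U\}$. For fixed $w\ne0$, the vector $g_sw$ lies in any given hyperplane with probability zero. So almost surely any $d$ terms of the sequence $g_1w,g_2w,\dots$ are linearly independent.

Fix an outcome for which this holds for each of the finitely many vectors $w=v_j-v_l$ with $j\ne l$. By Lemma 2,
$$\sum_{j\ne l}\|P_{g_s(v_j-v_l)}b\|^2\to0\qquad(s\to\infty).$$
Replacing $e,v_1,\dots,v_n$ by their images under $g_s$, for large $s$, gives (2).

*Choosing the radius.* Since $U$ is open, there is $\delta\in(0,1)$ such that the unit vectors
$$x_j=\sqrt{1-t^2}\,e+t\,v_j\qquad(1\le j\le n)$$
lie in $U$ whenever $|t|<\delta$. Apply Lemma 3 to the vector $(b,\dots,b)$ and the representation
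$$V_t=\bigoplus_{j\ne l}T_{t(v_j-v_l)}$$
on the direct sum of $n(n-1)$ copies of $H$. A vector in this sum is continuous exactly when each component is, so $Q=\bigoplus_{j\ne l}P_{v_j-v_l}$. By (2), the lemma gives a $t$ with $|t|<\delta$ and
$$\sum_{j\ne l}\varphi\bigl(t(v_j-v_l)\bigr)<1.\tag{3}$$

*Cauchy–Schwarz.* For this $t$ we have $x_j\in U$ and $x_j-x_l=t(v_j-v_l)$. Using (3) and $\varphi(0)\le1$, we obtain
$$n^2\eta^2\le\Bigl(\sum_j\varphi(x_j)\Bigr)^2
=\Bigl\langle b,\sum_jT_{x_j}b\Bigr\rangle^2
\le\Bigl\|\sum_jT_{x_j}b\Bigr\|^2
=\sum_{j,l}\varphi(x_j-x_l)<n+1.$$
This contradicts $n\eta^2\ge2$. $\square$

## 4. Proof of Theorem 1

Write $S=\{u\in\mathbb R^d:|u|\in D\}$.

### Step 1. Continuous color weights

Let $\Omega\subseteq\{1,\dots,k\}^{\mathbb R^d}$ be the set of $D$-proper colorings. It is nonempty by hypothesis. It is closed in the product topology, hence compact. The shifts $(\tau_x\omega)(y)=\omega(x+y)$ are commuting homeomorphisms of $\Omega$. By the Markov–Kakutani fixed point theorem, commuting homeomorphisms of a nonempty compact Hausdorff space have a common invariant Radon probability measure. Let $\mu$ be such a measure for the shifts.

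Then $T_xf=f\circ\tau_x$ is a representation of $\mathbb R^d$ on the real Hilbert space $L^2(\mu)$. Let $f_i$ be the indicator of $\{\omega:\omega(0)=i\}$, and put $a_i=Pf_i$. Constants are continuous vectors, so
$$\sum_i a_i=P1=1.$$

Moreover, $a_i\ge0$ almost surely. Indeed, $|a_i|$ is a continuous vector, because $\bigl\|T_x|a_i|-|a_i|\bigr\|\le\|T_xa_i-a_i\|$. Since $f_i\ge0$, this vector is at least as close to $f_i$ as $a_i$ is. But $a_i$ is the unique continuous vector closest to $f_i$, so $a_i=|a_i|$.

For $u\in S$, properness gives
$$\langle f_i,T_uf_i\rangle=\mu\{\omega:\omega(0)=\omega(u)=i\}=0.$$
Proposition 4, applied to each radius in $D$, yields $\langle a_i,T_ua_i\rangle=0$. As $a_i\ge0$, this means that $a_i\cdot T_ua_i=0$ almost surely. Translating, for each $x\in\mathbb R^d$, $u\in S$ and color $i$ we have
$$\sum_{j=1}^kT_xa_j=1\quad\text{and}\quad(T_xa_i)(T_{x+u}a_i)=0\qquad\text{almost surely}.\tag{4}$$

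### Step 2. Sampling

Fix Borel representatives $a_i:\Omega\to[0,1]$. Each map $x\mapsto T_xa_i$ is uniformly continuous. Rounding to sufficiently fine grids therefore gives Borel maps $q_m:\mathbb R^d\to\mathbb Q^d$ with
$$\|T_{q_m(x)}a_i-T_xa_i\|\le2^{-m}\qquad\text{for all }x\text{ and }i.$$
Define
$$F_i(x,\omega)=\liminf_{m\to\infty}a_i(\tau_{q_m(x)}\omega).$$
Each $q_m$ takes countably many values, so $F_i$ is measurable for the product $\sigma$-algebra. For each fixed $x$ we have $\sum_m\|T_{q_m(x)}a_i-T_xa_i\|^2<\infty$, so $F_i(x,\cdot)=T_xa_i$ almost surely.

Let $S_0$ be a countable dense subset of $S$. By (4), for each $x$, almost every $\omega$ satisfies
$$\sum_{j=1}^kF_j(x,\omega)=1,\qquad F_i(x,\omega)F_i(x+u,\omega)=0\quad\text{for all }i\text{ and all }u\in S_0.$$
By Fubini's theorem, some single $\omega$ satisfies these identities for almost every $x$. Fix this $\omega$. Let $B_i$ be the set of $x$ for which $i$ is the least index with $F_i(x,\omega)>0$. The sets $B_i$ are Borel and disjoint, they cover almost all of $\mathbb R^d$, and for every $u\in S_0$,
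$$B_i\cap(B_i-u)\ \text{ is a null set.}\tag{5}$$

For each ball $W$, the volume of $W\cap B_i\cap(B_i-u)$ is continuous in $u$, by continuity of translation in $L^1$. Hence (5) holds for every $u\in S$.

### Step 3. Removing the exceptional pairs

A measurable set $E$ has *density one at $x$* if it occupies a proportion tending to one of the ball $B(x,r)$ as $r\to0$. The sets of density one at $0$ are nonempty, and the intersection of two of them is another. So they all belong to some ultrafilter $\mathcal U$ on $\mathbb R^d$. In particular, $\mathcal U$ contains the complement of every null set, and hence contains no null set.

For each $x\in\mathbb R^d$, the sets $B_1-x,\dots,B_k-x$ are disjoint and their union has null complement. Exactly one of them therefore belongs to $\mathcal U$. Define a coloring of all of $\mathbb R^d$ by
$$c(x)=i\iff B_i-x\in\mathcal U.$$

This coloring is $D$-proper. If $c(x)=c(x+u)=i$ for some $u\in S$, then $\mathcal U$ contains
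$$(B_i-x)\cap(B_i-x-u)=\bigl(B_i\cap(B_i-u)\bigr)-x.$$
By (5) this set is null, a contradiction.

The coloring is also measurable. If $B_i$ has density one at $x$, then $B_i-x\in\mathcal U$, so $c(x)=i$. By the Lebesgue density theorem, $c=i$ almost everywhere on $B_i$. The sets $B_i$ cover almost all of $\mathbb R^d$, so each color class $c^{-1}(i)$ differs from the Borel set $B_i$ by a null set. It is therefore Lebesgue measurable.

This proves the first assertion of Theorem 1. Taking $d=3$ and $D=\{1\}$ gives $\chi_m(\mathbb R^3)\le\chi(\mathbb R^3)$, and the reverse inequality holds by definition. $\blacksquare$
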